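# A complete parametrization of the discrete class of Sbrana–Cartan hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We parametrize locally all Sbrana–Cartan hypersurfaces of $\mathbb R^{n+1}$ in the discrete class. The data are $n+2$ solutions of one linear Moutard equation and constants of integration, subject only to inequalities. We also determine the class of $f+tT$, where $T$ is an infinitesimal bending of $f$, without assuming that $t$ is small or that $f$ is rigid. Outside two explicit families, $f+tT$ is locally in the discrete class for all but $O(n)$ values of $t$, and this order of growth is optimal. Dajczer and Jimenez expected minimal Kaehler hypersurfaces to be the only exceptions. This is true, up to Euclidean factors, in the elliptic case, and false in the hyperbolic case for every $n\ge3$.

## 1. Introduction

### 1.1 Known results

A *deformation* of a hypersurface $f\colon M^n\to\mathbb R^{n+1}$, $n\ge3$, is an isometric immersion of $M^n$ into $\mathbb R^{n+1}$ that is not congruent to $f$. Sbrana [Sb] and Cartan [Ca] divided the deformable hypersurfaces without flat points into four classes: surface-like, ruled, continuous and discrete. Those in the discrete class have exactly one deformation. They are characterized by a nonlinear system for the Christoffel symbols of the Gauss image, which neither author solved. Special examples were found by Dajczer, Florit and Tojeiro [DFT] in the hyperbolic case (see also [FF]) and by Dajczer and Florit [DF] in the elliptic case.

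An *infinitesimal bending* of $f$ is a map $T\colon M\to\mathbb R^{n+1}$ with $\langle T_*X,f_*X\rangle=0$ for all $X$. It is *trivial* if $T=Cf+b$ with constant $C\in\mathfrak{so}(n+1)$ and $b\in\mathbb R^{n+1}$. Dajczer and Vlachos [DV] described the hypersurfaces with nontrivial infinitesimal bendings by means of the Moutard equation. The strongest construction for the discrete class known to me is the following local result.

**Theorem (Dajczer–Jimenez [DJ]).** *Let $T$ be a nontrivial infinitesimal bending of a hypersurface $f$ that is nowhere flat, surface-like, ruled, or in the continuous class. Then, locally on an open dense subset, $f+tT$ is in the discrete class for small $t>0$.*

In [DJ] a classification of the discrete class is described as elusive. The authors also note that their conclusion fails for minimal Kaehler hypersurfaces, and state their belief that there are no other counterexamples.

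### 1.2 Setting

We treat two cases together.

* *Hyperbolic case:* $U$ is a rectangle with real coordinates $(u,v)$, and $\varepsilon=1$.
* *Elliptic case:* $U\subset\mathbb C$ is a disc, $u=z$, $v=\bar z$, and $\varepsilon=i$. A "function of $u$" is then holomorphic, and a "function of $v$" is antiholomorphic.

Inner products are extended complex bilinearly, and $a\wedge b=ab^\top-ba^\top$. All objects are smooth, and $n\geq 3$.

Call an immersion $f\colon M^n\to\mathbb R^{n+1}$ **admissible** if locally there are a submersion $\pi$ onto such a $U$, with connected fibres, and a nowhere zero map $\varphi\colon U\to\mathbb R^{n+1}$ such that
$$\langle\varphi,df\rangle=0,\qquad \langle\varphi_u,df\rangle=-h_1\,du,\qquad \langle\varphi_v,df\rangle=-h_2\,dv. \tag{1}$$
Here we require that $h_1h_2\ne0$ and that, at each point, $d(h_1/h_2)$ is nonzero on $\Delta=\ker d\pi$. These conditions are unchanged if $\varphi$ is rescaled. The second fundamental form with respect to $\varphi$ is $h_1du^2+h_2dv^2$, and $\Delta$ is the relative nullity.

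This is the usual setting of the theory. Consider a Sbrana–Cartan or infinitesimally bendable hypersurface that is nowhere flat, surface-like or ruled. By [DFT] and [DV], on an open dense set it has a Gauss parametrization by a hyperbolic or elliptic pair, which gives (1). By (1), the splitting tensor $S_\xi X=-(\nabla_X\xi)_{\Delta^\perp}$, $\xi\in\Delta$, satisfies
$$du\circ S_\xi=-\frac{\xi(h_1)}{h_1}\,du,\qquad dv\circ S_\xi=-\frac{\xi(h_2)}{h_2}\,dv. \tag{2}$$
If all $S_\xi$ are scalar on an open set, then $f$ is surface-like there [DT, Proposition 7.4]. So all these hypersurfaces are admissible on an open dense set.

An admissible hypersurface is:

* **rigid** if no connected open subset has a deformation;
* in the **discrete class** if every point has a neighbourhood all of whose connected open subsets have exactly one deformation up to congruence;
* in the **continuous class** if near every point it belongs to a smooth one-parameter family of pairwise noncongruent isometric immersions.

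A **Moutard datum** consists of a map $\Phi=(\varphi,\varphi_0)\colon U\to\mathbb R^{n+1}\times\mathbb R$ satisfying
$$\Phi_{uv}=\mu\,\Phi$$
for some real function $\mu$, and of primitives $\Omega\colon U\to\mathfrak{so}(n+1)$ and $w\colon U\to\mathbb R^{n+1}$ of the closed real forms
$$\begin{aligned}d\Omega&=\varepsilon\,(\varphi\wedge\varphi_u\,du-\varphi\wedge\varphi_v\,dv),\\ dw&=\varepsilon\,\big((\varphi_0\varphi_u-\varphi_{0,u}\varphi)\,du-(\varphi_0\varphi_v-\varphi_{0,v}\varphi)\,dv\big).\end{aligned}\tag{3}$$
We require that $\varphi,\varphi_u,\varphi_v$ be pointwise independent, and likewise $\Phi,\Phi_u,\Phi_v,\Phi_{uu},\Phi_{vv}$.

Put $\ell(p,x)=\langle\varphi(p),x\rangle-\varphi_0(p)$. The *envelope* of the datum is the map $f(p,x)=x$ on
$$\{(p,x)\in U\times\mathbb R^{n+1}:\ \ell=\ell_u=\ell_v=0,\ \ \ell_{uu}\ell_{vv}\ne0\}.$$
Since $\Omega$ is skew, $I-t\Omega$ is invertible for every real $t$. Define
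$$T=\Omega f+w,\qquad f_t=f+tT,\qquad q=q_t=|(I-t\Omega)^{-1}\varphi|^2,$$
$$W_t=(1-\varepsilon^2t^2q^2)\,q_{uv}+2\varepsilon^2t^2\,q\,q_uq_v. \tag{4}$$

### 1.3 New results

**Theorem A (parametrization).**

1. *For any Moutard datum and any $t\neq0$, the map $f_t$ is admissible where $\varepsilon^2t^2q_t^2\ne1$, and $f_{-t}$ is a deformation of it. On an open subset of this set, $f_t$ is in the discrete class if and only if $W_t\ne0$ on a dense subset. It is in the continuous class if and only if $W_t\equiv0$.*
2. *Conversely, let $F$ be a connected admissible hypersurface with a deformation $\hat F$. Near any given point, after a rigid motion of $\hat F$, we have $F=f_1$ and $\hat F=f_{-1}$ for a Moutard datum with $\varepsilon^2q_1^2\neq1$. The datum can be chosen so that $f$ is rigid.*

*Thus the admissible hypersurfaces in the discrete class are, locally, exactly the maps*
$$F=(I+\Omega)f+w$$
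*with $\varepsilon^2q_1^2\ne1$ everywhere and $W_1\ne0$ on a dense set.*

No nonlinear equation remains to be solved. The inequality is also mild. By (3), $q_{uv}-2\mu q$ depends only on $t,\varphi,\varphi_u,\varphi_v,\Omega$. Once these are given at a point $p$, the condition $W_1(p)\neq0$ excludes just one value of $\mu(p)$.

For the next two theorems, let $f\colon M^n\to\mathbb R^{n+1}$ be any connected admissible hypersurface with a nontrivial infinitesimal bending $T$. Locally $(f,T)$ comes from a Moutard datum, and the zeros of $W_t$ do not depend on choices (§2). Let $M_{\rm reg}$ be the open set of points at which $W_t\ne0$ for some $t$.

**Theorem B (all values of $t$).**

1. *Let $x\in M_{\rm reg}$. Then $f+tT$ is in the discrete class near $x$ for all $t>0$, with at most $2n+1$ exceptions in the elliptic case and at most $3n+2$ in the hyperbolic case. For all $t$ outside a countable set, $f+tT$ is in the discrete class on an open dense subset of $M_{\rm reg}$.*
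2. *Suppose that $f$ and $T$ are real analytic and $M_{\rm reg}\neq\emptyset$. Then, in both cases, $f+tT$ is in the discrete class on an open dense subset of $M$ for all but at most $2n+1$ values of $t>0$.*
3. *If $f$ is nowhere in the continuous class, then $M_{\rm reg}$ is dense. For arbitrary $f$, any given point is regular for the bending $T+Cf$ for all $C$ outside a proper algebraic subset of $\mathfrak{so}(n+1)$.*

The next theorem, applied to the interior of $M\setminus M_{\rm reg}$, describes the remaining case.

**Theorem C (the exceptions).** *The set $M_{\rm reg}$ is empty if and only if, locally on an open dense subset, $(f,T)$ has one of the following forms.*

**(H)** *The datum is hyperbolic, and there is an orthogonal splitting $\mathbb R^{n+1}=E_1\oplus E_2$ with curves $\alpha(u)\in E_1$ and $\beta(v)\in E_2$ such that*
$$\varphi=\alpha+\beta,\qquad\varphi_0=a(u)+b(v),\qquad \Omega=\Omega_1(u)+\Omega_2(v)-\alpha\wedge\beta .$$
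*Here $\Omega_j\in\mathfrak{so}(E_j)$, $\Omega_1'=\alpha\wedge\alpha'$ and $\Omega_2'=-\beta\wedge\beta'$.*

**(E)** *The datum is elliptic, and $f=f^0\times\mathrm{id}_{E^\perp}$, where $f^0$ is a minimal Kaehler hypersurface of a subspace $E$. Moreover,*
$$T=c\,\bar f^0+Cf+b .$$
*Here $\bar f^0$ is the conjugate immersion, $d\bar f^0=df^0\circ J$, and $c\ne0$, $b$ and $C\in\mathfrak{so}(n+1)$ are constant. For every $j\geq1$, the operator $\Pi_EC^j\Pi_E$ is a multiple of the orthogonal projection $\Pi_E$ onto $E$.*

*In both cases every $f+tT$ is in the continuous class away from its flat points.*

If $f$ has no Euclidean factor in case (E), then $C=0$, and we obtain exactly the example of [DJ]. Case (H) gives new counterexamples in every dimension. We exhibit them in §7, where we also show that the bound $2n+1$ cannot be replaced by any number smaller than $\lfloor n/2\rfloor-2$. I do not determine the exact optimal bound.

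**Credit.** Passing between an isometric pair and an infinitesimal bending of its mean is a classical device of surface theory. For its use in higher dimensions see [DR]. Formula (3) is a version of Lelieuvre's formula. Section 2 is essentially contained in [Sb, DFT, DV], and is proved here because we need it at every point. The isotropy argument in §6.3 follows Calabi [Cb], and its relation to Kaehler hypersurfaces is due to Dajczer and Gromoll [DG].

## 2. Deformations and infinitesimal bendings

Assume (1), put $\varphi_0=\langle\varphi,f\rangle$, and define $\Phi$ and $\ell$ as above. The vectors $\varphi,\varphi_u,\varphi_v$ are independent by (1). Differentiating $\varphi_0$ shows that it is a function on $U$ and that $\ell=\ell_u=\ell_v=0$ at $x=f$. Given these equations, differentiating again shows that (1) is equivalent to
$$\ell_{uu}=h_1,\qquad \ell_{uv}=0,\qquad\ell_{vv}=h_2\qquad\text{at }x=f .$$

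Each fibre of $\pi$ is mapped onto an open subset of the affine space $\{\ell=\ell_u=\ell_v=0\}$. The condition on $h_1/h_2$ says that the affine functions $\ell_{uu},\ell_{vv}$ are independent on this space. Equivalently, $\Phi,\Phi_u,\Phi_v,\Phi_{uu},\Phi_{vv}$ are independent. This has two consequences:

* The envelope of a Moutard datum is admissible.
* If $f$ is admissible and $\varphi_{uv}=\mu\varphi$, then $\Phi_{uv}=\mu\Phi$, and $f$ is locally the envelope of a Moutard datum with this $\Phi$.

For any admissible $f$, the vanishing of $\ell_{uv}$ on the fibres gives $\varphi_{uv}\in\operatorname{span}\{\varphi,\varphi_u,\varphi_v\}$. For the unit normal $g$ we write
$$g_{uv}\equiv\Gamma^1g_u+\Gamma^2g_v\pmod g .$$

**Lemma 1.** *Let $f$ be admissible. Let $\eta$ be a one-form with values in $f_*TM$ such that $\eta|_\Delta=0$ and $\langle\eta(X),f_*Y\rangle$ is symmetric. Then $d\eta$ is normal if and only if $\eta=a\,g_u\,du+b\,g_v\,dv$, where $a,b$ are locally functions on $U$ with*
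$$a_v=(b-a)\Gamma^1,\qquad b_u=(a-b)\Gamma^2. \tag{5}$$

*Proof.* By symmetry, $\eta$ takes values in $f_*\Delta^\perp$, which is spanned by $g_u,g_v$. Write
$$\eta=(ag_u+a'g_v)\,du+(b'g_u+bg_v)\,dv.$$
By (1), symmetry means $a'h_2=b'h_1$. The form $d\eta(\xi,\cdot)$ is normal for all $\xi\in\Delta$ exactly when the four coefficients are constant along $\Delta$. In that case, differentiating $a'=b'h_1/h_2$ along $\Delta$ gives $a'=b'=0$. The remaining condition, $(bg_v)_u\equiv(ag_u)_v \pmod g$, is (5). ∎

Let $F$ be admissible with shape operator $A$, and let $\hat A$ be the shape operator of another isometric immersion. The Gauss equation $\hat AX\wedge\hat AY=AX\wedge AY$ forces $\ker\hat A=\Delta$. The Codazzi equation says that $d(F_*\hat A)$ is normal. By Lemma 1, the two equations together amount to
$$-F_*\hat A=\theta g_u\,du+\theta^{-1}g_v\,dv, \tag{6}$$
where $\tau=\theta^2$ is locally a function on $U$ solving Sbrana's system
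$$(1-\tau)_v=-2\Gamma^1(1-\tau),\qquad(1-\tau^{-1})_u=-2\Gamma^2(1-\tau^{-1}). \tag{7}$$
Thus the two coefficients of the second fundamental form are multiplied by $\theta$ and $\theta^{-1}$. Reality means $\tau>0$ in the hyperbolic case and $|\tau|=1$ in the elliptic case.

By the fundamental theorem of hypersurfaces, such solutions $\tau$ correspond locally to congruence classes of isometric immersions, with $\tau=1$ giving $F$. System (7) prescribes $d\tau$. So on a connected set, two solutions that agree at a point coincide. In particular, a deformation has $\tau\neq1$ everywhere.

**Lemma 2.** *Let $F$ be admissible.*

(a) *Suppose $F$ has a deformation, given by $\tau\ne1$. Then $F$ is in the discrete class if and only if $(\log\tau)_{uv}\ne0$ on a dense set. It is in the continuous class if and only if $(\log\tau)_{uv}\equiv0$.*

(b) *Suppose $F$ has a nowhere zero normal field with $\varphi_{uv}=\mu\varphi$. Then $F$ is rigid if $(|\varphi|^2)_{uv}\ne0$ on a dense set. It is in the continuous class if $(|\varphi|^2)_{uv}\equiv0$.*

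*Proof.* (a) For any solution $\tau\neq1$ we have $2\Gamma^1=\tau_v/(1-\tau)$ and $2\Gamma^2=\tau_u/(\tau(1-\tau))$. Hence
$$\Gamma^2_v-2\Gamma^1\Gamma^2=\frac{(\log\tau)_{uv}}{2(1-\tau)},\qquad \Gamma^1_u-2\Gamma^1\Gamma^2=\tau\,(\Gamma^2_v-2\Gamma^1\Gamma^2).$$
If $(\log\tau)_{uv}\ne0$ on a dense set, the second identity shows that $\tau$ is the only solution other than $1$ on any connected open subset.

If $(\log\tau)_{uv}=0$ on an open set, write locally $\tau=b(v)/a(u)$. Here $a,b$ are positive in the hyperbolic case, and $b=\bar a$ in the elliptic case. For small real $c$, put $\tau_c=(1+cb)/(1+ca)$. Then
$$1-\tau_c=\frac{ca}{1+ca}(1-\tau),\qquad1-\tau_c^{-1}=\frac{cb}{1+cb}(1-\tau^{-1}).$$
So the $\tau_c$ are distinct solutions of (7) satisfying the reality condition, and $\tau_0=1$. Both equivalences follow.

(b) Write $\varphi=\rho g$. The Moutard equation gives $\Gamma^1=-\rho_v/\rho$ and $\Gamma^2=-\rho_u/\rho$. For a solution $\tau\ne1$, system (7) says that $\rho^2/(1-\tau)$ is a function of $u$ and $\rho^2/(1-\tau^{-1})$ is a function of $v$. Their sum is $\rho^2$, so $(\rho^2)_{uv}=0$.

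Conversely, let $\rho^2=a(u)+b(v)$, with $a,b$ real or complex conjugate according to the case. Then $(1-\varepsilon cb)/(1+\varepsilon ca)$, for small real $c$, is the required family of solutions. ∎

**Lemma 3.** *Every nontrivial infinitesimal bending $T$ of a connected admissible hypersurface $f$ comes, near each point, from a Moutard datum.*

*Proof.* There is a unique $\Omega\colon M\to\mathfrak{so}(n+1)$ with $dT=\Omega\,df$. Since $d(dT)=0$, the expression $d\Omega(X)f_*Y$ is symmetric in $X,Y$. Thus $\langle d\Omega(X)f_*Y,f_*Z\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, so it vanishes. Hence $d\Omega=g\wedge\eta$, where $\eta$ is tangent-valued and $\langle\eta(X),f_*Y\rangle$ is symmetric.

The equation $d(d\Omega)=0$ says that $d\eta$ is normal and that
$$dg(X)\wedge\eta(Y)=dg(Y)\wedge\eta(X).$$
Since $dg$ has rank two, this gives $\eta|_\Delta=0$. So Lemma 1 applies, and the same identity gives $b=-a$. Now (5) reads $a_v=-2\Gamma^1a$, $a_u=-2\Gamma^2a$. The zero set of $d\Omega$ is therefore open and closed, and it is empty because $T$ is nontrivial.

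The function $a/\varepsilon$ is real. After interchanging $u$ and $v$ if necessary, write $a=\varepsilon\rho^2$. Then $\varphi=\rho g$ satisfies $\varphi_{uv}=\mu\varphi$ and the first equation in (3). Finally, $w=T-\Omega f$ satisfies $dw=-(d\Omega)f$, which is the second equation in (3). ∎

By (2), the coordinates $u,v$ are unique up to separate reparametrizations and interchange. Equation (3) fixes their order and determines $\varphi$ up to sign. Hence $q_t$ and $W_t\,du\,dv$ depend only on $(f,T)$.

We shall use the following fact twice.

**Lemma 4.** *At any point of an admissible hypersurface, the quadratic form $Z\mapsto\langle Zg_u,Zg_v\rangle$ is nonzero on $\{Z\in\mathfrak{so}(n+1):Zg=0\}$.*

*Proof.* Since $n\geq3$, there is a unit vector $e\in f_*\Delta$. Choose a real $y\in f_*\Delta^\perp$ with $\langle y,g_u\rangle\langle y,g_v\rangle\ne0$. This product is the value of the form at $Z=e\wedge y$. ∎

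## 3. The family $f_t$: proof of Theorem A(1)

By (3) we have $dw=-(d\Omega)f$, so
$$dT=\Omega\,df,\qquad df_t=(I+t\Omega)\,df.$$
Thus $T$ is an infinitesimal bending. The maps $f_{\pm t}$ are immersions with the same metric $|df|^2+t^2|dT|^2$.

Put $\psi=(I-t\Omega)^{-1}\varphi$. Skewness of $\Omega$ gives
$$q=|\psi|^2=\langle\varphi,\psi\rangle=\langle\varphi,(I-t^2\Omega^2)^{-1}\varphi\rangle .\tag{8}$$
In particular, $q$ is positive and even in $t$.

For every vector $y$ we have $\langle y,df_t\rangle=\langle(I-t\Omega)y,df\rangle$. So $\psi$ is normal to $f_t$. Differentiating $(I-t\Omega)\psi=\varphi$ and using (3), we obtain
$$(I-t\Omega)\psi_u\equiv(1-\varepsilon tq)\varphi_u,\qquad(I-t\Omega)\psi_v\equiv(1+\varepsilon tq)\varphi_v\pmod\varphi .$$
Therefore
$$\langle\psi_u,df_t\rangle=-(1-\varepsilon tq)h_1\,du,\qquad\langle\psi_v,df_t\rangle=-(1+\varepsilon tq)h_2\,dv. \tag{9}$$
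The new factors are constant along $\Delta$. So $f_t$ is admissible where $\varepsilon^2t^2q^2\ne1$, and the remaining points are flat.

The normals $\psi$ for $t$ and $-t$ have the same length. By (9), $f_{-t}$ is the isometric immersion associated with $f_t$ through (6) with
$$\theta_t=\frac{1+\varepsilon tq}{1-\varepsilon tq}.$$
For $t\ne0$ we have $\theta_t^2\ne1$, so it is a deformation. Since $(\log\theta_t)_u=2\varepsilon tq_u/(1-\varepsilon^2t^2q^2)$,
$$(\log\theta_t)_{uv}=\frac{2\varepsilon t\,W_t}{(1-\varepsilon^2t^2q^2)^2}. \tag{10}$$
Lemma 2(a) completes the proof. ∎

In terms of the Gauss parametrization, $f_t$ has Gauss map $\psi/|\psi|$ and support function $(\varphi_0+t\langle\psi,w\rangle)/|\psi|$.

## 4. The converse: proof of Theorem A(2)

Let $g,\hat g$ be unit normals of $F,\hat F$. Let $\theta$ be given by (6), so that $\theta^2\ne1$. The function $(\theta-1)/(\theta+1)$ is a nonzero real multiple of $\varepsilon$, and it changes sign when $u$ and $v$ are interchanged. We may therefore write
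$$\frac{\theta-1}{\theta+1}=\varepsilon r,\qquad r>0 .$$

**The rotation between the two immersions.** Define an $O(n+1)$-valued map $Q$ by $Q\,dF=d\hat F$ and $Qg=\hat g$. The form $Q^{-1}dQ$ is skew, and $Q^{-1}dQ(X)F_*Y$ is symmetric in $X,Y$. As in Lemma 3, $Q^{-1}dQ=g\wedge\eta$ with $\eta$ tangent-valued. Applying this to $g$ and using (6) gives
$$\eta=dg-Q^{-1}d\hat g=(1-\theta)g_u\,du+(1-\theta^{-1})g_v\,dv .$$
In particular, $Q$ is a function on $U$.

Let $p\in U$ be the image of the given point, and let $Z\in\mathfrak{so}(n+1)$ be arbitrary. Composing $\hat F$ and $\hat g$ with an orthogonal map, we arrange that $Q(p)=(I-Z)(I+Z)^{-1}$. This does not change $\theta$ or $r$. Near $p$ put
$$\Omega=2(I+Q)^{-1}-I,\qquad f=\tfrac12(F+\hat F),\qquad T=\tfrac12(F-\hat F).$$
Then $\Omega$ is skew and $\Omega(p)=Z$. Also $dF=(I+\Omega)df$ and $dT=\Omega\,df$. In particular, $f$ is an immersion.

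**The datum.** Put $\nu=(I-\Omega)g$. This field is normal to $f$, and $\langle\nu,g\rangle=1$. Since $I-\Omega=2(I+Q)^{-1}Q$,
$$d\Omega=-\tfrac12(I-\Omega)(Q^{-1}dQ)(I+\Omega)=-\tfrac12\,\nu\wedge(I-\Omega)\eta. \tag{11}$$
Substituting in $d\nu=(I-\Omega)dg-(d\Omega)g$ gives
$$\nu_u\equiv\frac{1+\theta}2(I-\Omega)g_u,\qquad\nu_v\equiv\frac{1+\theta^{-1}}2(I-\Omega)g_v\pmod\nu. \tag{12}$$
So $(f,\nu)$ satisfies (1), with the coefficients of $(F,g)$ multiplied by $(1+\theta)/2$ and $(1+\theta^{-1})/2$. Hence $f$ is admissible.

By (11) and (12),
$$\Omega_u=\varepsilon r\,\nu\wedge\nu_u,\qquad\Omega_v=-\varepsilon r\,\nu\wedge\nu_v .$$
Thus $\varphi=\sqrt r\,\nu$ satisfies the first equation in (3). The identity $\Omega_{uv}=\Omega_{vu}$ gives $\varphi\wedge\varphi_{uv}=0$, which is the Moutard equation. With $\varphi_0=\langle\varphi,f\rangle$ and $w=T-\Omega f$, we obtain a Moutard datum for which $F=f_1$ and $\hat F=f_{-1}$. Moreover $q_1=r$, so $\varepsilon^2q_1^2\ne1$.

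**Rigidity of $f$.** We have $|\varphi|^2=r+r|\Omega g|^2$. Take $Z$ with $Zg(p)=0$. Then $\Omega g$ vanishes at $p$, and (11) gives there
$$2(\Omega g)_u=(1-\theta)g_u+(1+\theta)Zg_u,\qquad2(\Omega g)_v=(1-\theta^{-1})g_v+(1+\theta^{-1})Zg_v .$$
Consequently
$$(|\varphi|^2)_{uv}(p)=r_{uv}+2r\,\langle(\Omega g)_u,(\Omega g)_v\rangle$$
is a polynomial in $Z$ with quadratic part $\frac r2(1+\theta)(1+\theta^{-1})\langle Zg_u,Zg_v\rangle$. By Lemma 4, it is nonzero for some $Z$. For this choice, $f$ is rigid near the given point by Lemma 2(b). ∎

This construction also applies when $F$ is in the continuous class. So values of $t$ for which $f+tT$ is in the continuous class do occur, even for rigid $f$.

## 5. Proof of Theorem B

The proofs of Theorems B and C rest on the matrix
$$K=\Omega+\varepsilon\,\varphi\varphi^\top .$$
By (3), its derivatives have rank one:
$$K_u=2\varepsilon\,\varphi\varphi_u^\top,\qquad K_v=2\varepsilon\,\varphi_v\varphi^\top. \tag{13}$$
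Let $P(t)=\det(I-tK)$. By (8) and the determinant formula for a rank-one perturbation,
$$P(t)=\det(I-t\Omega)\,(1-\varepsilon tq).$$
The factor $\det(I-t\Omega)$ is positive and even in $t$. Hence
$$\theta_t=P(-t)/P(t). \tag{14}$$

**Lemma 5.** *At each point, $\det(I-t\Omega)^4\,W_t$ is a polynomial in $t^2$ of degree at most $2n+1$.*

*Proof.* Put $D=PP_{uv}-P_uP_v$. By (10) and (14),
$$2\varepsilon t\,\det(I-t\Omega)^4\,W_t=P(t)^2D(-t)-P(-t)^2D(t).$$
This holds for small $t$, and hence for all $t$, since both sides are rational. The right side is an odd polynomial of degree at most $4(n+1)$, so its degree is at most $4n+3$. ∎

*Proof of (1).* By Lemma 5, $W_t(x)=0$ for at most $2n+1$ positive values of $t$. In the elliptic case $\varepsilon^2t^2q^2\neq1$ always holds. In the hyperbolic case it fails for $t>0$ only at roots of $P$, and there are at most $n+1$ of these. For all other $t>0$, Theorem A(1) applies near $x$. The last assertion follows by applying this at a countable dense set of points of $M_{\rm reg}$, since $q_t$ and $W_t$ are even in $t$.

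*Proof of (2).* By (2), the coordinate directions are analytic, so the local data can be chosen analytic. Fix $x\in M_{\rm reg}$, and let $t>0$ satisfy $W_t(x)\ne0$. By analyticity and connectedness, $W_t\neq0$ on an open dense subset of $M$.

The equation $\varepsilon^2t^2q^2=1$ cannot hold on a nonempty open set, since $q$ would be locally constant and $W_t$ would vanish there. So Theorem A(1) applies on an open dense set.

*Proof of (3).* We have $W_0=(|\varphi|^2)_{uv}$, so the first assertion follows from Lemma 2(b).

Replacing $T$ by $T+Cf$ replaces $\Omega$ by $\Omega+C$ and leaves $\varphi$ unchanged. By (8), the new function $q$ is
$$|\varphi|^2-t^2|(\Omega+C)\varphi|^2+O(t^4).$$
So the coefficient of $t^2$ in $W_t$ is $-(|(\Omega+C)\varphi|^2)_{uv}$ plus terms independent of $C$. At a given point $p$, this is a polynomial in $Z=\Omega(p)+C$. On the subspace $Zg(p)=0$, its quadratic part is $-2|\varphi|^2\langle Zg_u,Zg_v\rangle$. By Lemma 4, the polynomial is nonzero. ∎

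## 6. Proof of Theorem C

### 6.1 The spectrum of $K$

Assume $W_t\equiv0$ for all $t$. It suffices to find, inside any nonempty open subset of $U$, a smaller one on which (H) or (E) holds. We may therefore shrink $U$ freely.

The number of distinct roots of $\det(\zeta-K)\det(\zeta+K)$ is bounded and lower semicontinuous, so we may assume it is constant. The roots $\lambda$ are then smooth functions. Their algebraic multiplicities $m(\lambda)\ge0$ as eigenvalues of $K$ are constant, and the spectral projections $\Pi_\lambda$ are smooth.

Put $d(\lambda)=m(\lambda)-m(-\lambda)$. By (14), $\theta_{1/\zeta}=\prod_\lambda(\zeta-\lambda)^{-d(\lambda)}$. So (10) gives, for large real $\zeta$,
$$\sum_\lambda d(\lambda)\left(\frac{\lambda_{uv}}{\zeta-\lambda}+\frac{\lambda_u\lambda_v}{(\zeta-\lambda)^2}\right)=0 .$$
By uniqueness of partial fractions,
$$\lambda_u\lambda_v=0\quad\text{whenever }d(\lambda)\ne0. \tag{15}$$

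Let $\partial$ denote $\partial_u$ or $\partial_v$. We need two elementary facts.

**(F1)** *If $\Pi$ is a sum of spectral projections and $(I-\Pi)(\partial K)\Pi=0$, then $\operatorname{im}\Pi$ is $\partial$-invariant, meaning that $\partial$ preserves its sections.*

Indeed, differentiating $K\Pi=\Pi K$ shows that $X=(I-\Pi)(\partial\Pi)\Pi$ satisfies $KX=XK$. The spectra of $K$ on $\operatorname{im}\Pi$ and $\ker\Pi$ are disjoint, so $X=0$.

**(F2)** *If $\partial\lambda\equiv0$, then $\operatorname{tr}(K^j\Pi_\lambda\,\partial K)=0$ for all $j\ge0$.*

To see this, differentiate $\operatorname{tr}(K^{j+1}\Pi_\lambda)=m(\lambda)\lambda^{j+1}$. The term containing $\partial\Pi_\lambda$ has zero trace, because $\partial\Pi_\lambda$ is off-diagonal with respect to $\operatorname{im}\Pi_\lambda\oplus\ker\Pi_\lambda$.

### 6.2 The hyperbolic case

Here $K$ is real and $K+K^\top=2\varphi\varphi^\top$. If $x$ is an eigenvector of $K$ or of $K^\top$ with eigenvalue $\lambda$, then, for the Hermitian norm,
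$$\operatorname{Re}\lambda\;\|x\|^2=|\langle\varphi,x\rangle|^2. \tag{16}$$
So every eigenvalue has $\operatorname{Re}\lambda\geq0$. If $\operatorname{Re}\lambda>0$, then $d(\lambda)=m(\lambda)>0$. If $\operatorname{Re}\lambda=0$, then $d(\lambda)=0$ because $K$ is real. Each eigenvalue is therefore of the same kind throughout $U$.

By (15), after shrinking, each eigenvalue with positive real part satisfies $\lambda_u\equiv0$ or $\lambda_v\equiv0$. Write $I=\Pi^0+\Pi^1+\Pi^2$, where these real spectral projections correspond to:

* $\Pi^0$: the eigenvalues with $\operatorname{Re}\lambda=0$;
* $\Pi^1$: those with $\operatorname{Re}\lambda>0$ and $\lambda_v\equiv0$;
* $\Pi^2$: the remaining ones, which have $\operatorname{Re}\lambda>0$ and $\lambda_u\equiv0$.

*Step 1: $\Pi^0\varphi_v=0$.* If $Kx=\lambda x$ with $\operatorname{Re}\lambda=0$, then $\langle\varphi,x\rangle=0$ by (16), and so $K^\top x=-\lambda x$. The eigenspace is thus invariant under both $K$ and its adjoint. It follows that $\Pi^0$ is the orthogonal projection onto the sum of these eigenspaces, and $\Pi^0\varphi=0$.

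By (13), $K_v\Pi^0=0$ and $\Pi^0K_u=0$. By (F1), $\operatorname{im}\Pi^0$ is $\partial_v$-invariant and its orthogonal complement is $\partial_u$-invariant. Hence $\Pi^0$ is constant, and $\Pi^0\varphi_v=0$.

*Step 2: $\Pi^1\varphi_v=0$ and $\varphi_u^\top\Pi^2=0$.* Let $\lambda$ belong to $\Pi^1$. By (F2) and (13),
$$\langle\varphi,K^j\Pi_\lambda\varphi_v\rangle=0\qquad(j\geq0).$$
The vectors $K^j\Pi_\lambda\varphi_v$ span a $K$-invariant subspace of $\operatorname{im}\Pi_\lambda$ that is orthogonal to $\varphi$. By (16) it contains no eigenvector, so it is zero. Thus $\Pi_\lambda\varphi_v=0$.

If $\lambda$ belongs to $\Pi^2$, then (F2) gives $\langle\varphi,(K^\top)^j\Pi_\lambda^\top\varphi_u\rangle=0$ for all $j\geq0$. The same argument, applied to $K^\top$, gives $\Pi_\lambda^\top\varphi_u=0$.

*Step 3: the splitting.* Put $E_2=\operatorname{im}\Pi^2\subset\mathbb R^{n+1}$ and $E_1=E_2^\perp$. By Steps 1 and 2, $\varphi_v\in E_2$ and $\varphi_u\in E_1$. Hence $(I-\Pi^2)K_v=0$ and $K_u\Pi^2=0$. By (F1), $E_2$ is constant.

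The components of $\varphi$ are therefore curves $\alpha(u)\in E_1$ and $\beta(v)\in E_2$. It follows that $\mu=0$ and $\varphi_0=a(u)+b(v)$.

Since $KE_2\subset E_2$, the block of $\Omega$ mapping $E_2$ to $E_1$ is $-\alpha\beta^\top$. By skewness, $\Omega+\alpha\wedge\beta$ is block diagonal. Equation (3) gives the stated equations for its two blocks. This is (H).

### 6.3 The elliptic case

Now $K=\Omega+i\varphi\varphi^\top$ is skew-Hermitian. Its eigenvalues are imaginary, and $\mathbb C^{n+1}$ is the Hermitian orthogonal sum of its eigenspaces $\mathcal E_\lambda$. After shrinking, $\varphi^\top\Pi_\lambda$ vanishes either identically or nowhere, for each $\lambda$. Let $\mathcal V$ be the sum of the eigenspaces annihilated by $\varphi^\top$.

*Step 1: $\varphi_v\in\mathcal V$.* Suppose $\varphi^\top\Pi_\lambda\ne0$. For $x\in\mathcal E_\lambda$ and $y\in\mathcal E_{-\lambda}$,
$$2i\langle\varphi,y\rangle\langle\varphi,x\rangle=y^\top(K+K^\top)x=0 .$$
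Thus $\varphi^\top$ annihilates $\mathcal E_{-\lambda}$. On $\ker\varphi^\top$, the matrix $K$ agrees with the real matrix $\Omega$. So conjugation maps $\mathcal E_\lambda\cap\ker\varphi^\top$ bijectively onto $\mathcal E_{-\lambda}$, and $d(\lambda)=1$.

Since $\lambda$ is imaginary, $|\lambda_u|=|\lambda_v|$. So (15) shows that $\lambda$ is constant. Differentiating $K\Pi_\lambda=\lambda\Pi_\lambda$ and multiplying on the left by $\Pi_\lambda$ gives
$$0=\Pi_\lambda K_v\Pi_\lambda=2i\,(\Pi_\lambda\varphi_v)(\varphi^\top\Pi_\lambda).$$
Hence $\Pi_\lambda\varphi_v=0$, which proves the step.

By (13), $K_v$ vanishes on $\mathcal V$, so $\mathcal V$ is $\partial_v$-invariant by (F1). Also $K=\Omega$ on $\mathcal V$, so $\Omega\mathcal V\subset\mathcal V$.

*Step 2: isotropy.* Let
$$L=\operatorname{span}_{\mathbb C}\{\partial_v^j\varphi:j\ge1\}\subset\mathcal V.$$
After shrinking, $L$ has constant rank, and it is then a $\partial_v$-invariant subbundle. We have $\langle\varphi,\partial_v^j\varphi\rangle=0$ for $j\ge1$. Differentiation and induction on $k$ give
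$$\langle\partial_v^k\varphi,\partial_v^j\varphi\rangle=0\qquad(k\ge0,\ j\ge1).$$
So $c=|\varphi|^2$ is constant, and $L$, $\bar L$, $\mathbb C\varphi$ are mutually Hermitian orthogonal.

The Moutard equation gives $\partial_uL\subset L+\mathbb C\varphi$. Thus $L\oplus\bar L\oplus\mathbb C\varphi$ is invariant under both derivatives. It is therefore the complexification of a constant subspace $E\subset\mathbb R^{n+1}$, and the values of $\varphi$ span $E$. The envelope splits locally as $f=f^0\times\mathrm{id}_{E^\perp}$, where $f^0$ is a hypersurface of $E$ with complexified tangent bundle $L\oplus\bar L$.

*Step 3: the Kaehler structure.* Using Hermitian orthogonal projections, put $J=i(\Pi_{\bar L}-\Pi_L)$. This matrix is real and skew. It vanishes on $\varphi$ and $E^\perp$, and it is an orthogonal almost complex structure on the tangent bundle of $f^0$.

Evaluating on sections of $L$, $\bar L$, $E^\perp$ and on $\varphi$ gives $\partial_v\Pi_L=-\varphi_v\varphi^\top/c$. Hence
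$$\partial_v(cJ+i\varphi\varphi^\top)=ic\,\partial_v(\Pi_E-2\Pi_L)=2i\varphi_v\varphi^\top=K_v .$$
So the real matrix $C=\Omega-cJ$ is constant.

By (3), $dJ=d\Omega/c$ sends tangent vectors to normal vectors. Therefore $J$ is parallel, and $f^0$ is Kaehler. Moreover, $dJ(X)f_*Y$ is symmetric in $X,Y$. Since $Jg=0$, its normal component is $\mathrm{II}(X,JY)$. Thus $\mathrm{II}(JX,JX)=-\mathrm{II}(X,X)$ on $f^0$, and $f^0$ is minimal. Integrating $dT=(cJ+C)\,df$ gives $T=c\bar f^0+Cf+b$.

*Step 4: the condition on $C$.* We show by induction on $j\geq0$ that $C^jL\subset\mathcal V$ and that $\Pi_EC^j\Pi_E$ is a multiple of $\Pi_E$. The inclusion holds for $j=0$.

Suppose $C^jL\subset\mathcal V$. Then the real vector $C^j\varphi$ is orthogonal to $L$, and hence to $\bar L$. So $\varphi$ is at every point an eigenvector of the constant operator $\Pi_EC^j\Pi_E$. Its eigenvalue $c_j$ is continuous and takes finitely many values, so it is constant. Since the values of $\varphi$ span $E$, we get $\Pi_EC^j\Pi_E=c_j\Pi_E$.

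For $s\in L$, using $J=J\Pi_E$, we obtain
$$C^{j+1}s=\Omega C^js-c\,c_jJs\in\mathcal V .$$
This completes the induction and proves (E).

### 6.4 The converse

In case (H),
$$K=(\Omega_1+\alpha\alpha^\top)+(\Omega_2+\beta\beta^\top)+2\beta\alpha^\top$$
is block triangular, with diagonal blocks depending only on $u$ and only on $v$. Thus $P(t)$ is a function of $u$ times a function of $v$.

In case (E), extend $J$ by zero on $\varphi$ and $E^\perp$, so that $\Omega=cJ+C$. Differentiating $J\varphi=0$ and using (3) gives
$$cJ\varphi_u=i|\varphi|^2\varphi_u-i\langle\varphi_u,\varphi\rangle\varphi .$$
So $i|\varphi|^2$ is an eigenvalue of $cJ$, and $|\varphi|^2=|c|$. Therefore $K^0=cJ+i\varphi\varphi^\top$ has constant spectrum. Also $K^0=\Pi_EK^0\Pi_E$.

The matrix $(I-tC)^{-1}$ is a polynomial in $C$, so $\Pi_E(I-tC)^{-1}\Pi_E=\kappa(t)\Pi_E$ for a scalar $\kappa(t)$. Hence
$$P(t)=\det(I-tC)\,\det\big(I-t\kappa(t)K^0\big)$$
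is constant on $U$.

In both cases, (10) and (14) give $W_t=0$ for small $t$, and hence for all $t$ by Lemma 5. Since $M_{\rm reg}$ is open and misses a dense set, it is empty. The last assertion of Theorem C follows from Theorem A(1) for $t\neq0$ and from Lemma 2(b) for $t=0$. ∎

## 7. Examples and the size of the bound

**New counterexamples.** For $n\ge3$, take $E_1=\mathbb R^2$, $E_2=\mathbb R^{n-1}$ and
$$\alpha=(\cos u,\sin u),\qquad\beta=(v,v^2,\dots,v^{n-1}),\qquad\varphi_0=1,$$
with $\Omega$ as in (H). Both independence conditions hold. The values of $\varphi$ span $\mathbb R^{n+1}$ on every open set, so there is no Euclidean factor.

By Theorem C, every $f+tT$ is in the continuous class away from its flat points. Yet $f$ is nowhere minimal Kaehler. Otherwise, apply Lemma 3 to the conjugate immersion, for which $\Omega=J$. Differentiating $J\varphi=0$ as in §6.4, now with $\varepsilon=1$, would give $J$ a nonzero real eigenvalue.

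A particularly simple example of type (H) is the join of two circles in $\mathbb C^2=\mathbb R^4$:
$$f=\big(se^{iu},\,(1-s)e^{iv}\big),\qquad T=\big(s(1-iu)e^{iu},\,-(1-s)(1-iv)e^{iv}\big), \tag{17}$$
with $u,v$ real and $0<s<1$. Here $\alpha=e^{iu}$, $\beta=e^{iv}$ and $\varphi_0=1$, while $\Omega_1$ and $\Omega_2$ are multiplication by $-iu$ and $iv$.

**Proposition 6.** *Let $t_1,\dots,t_r$ be distinct positive numbers, and let $n\ge2r+4$. There is an analytic hyperbolic pair $(f,T)$ with $M_{\rm reg}$ dense such that every $f+t_iT$ is in the continuous class.*

*Proof.* Put $k=r+1$. By partial fractions, there are real numbers $\omega_0,\dots,\omega_k$ with $\sum|\omega_j|=1$ and a constant $\gamma\neq0$ such that
$$\sigma(t):=\sum_{j=0}^k\frac{\omega_j}{1+j^2t^2}=\gamma\,\frac{t^2\prod_{i=1}^r(t^2-t_i^2)}{\prod_{j=1}^k(1+j^2t^2)} .$$
In particular, $\sum\omega_j=0$.

Since $n+1\geq2k+3$, we can choose orthonormal vectors $b_0,b_1,b_1',\dots,b_k,b_k',e_1',e_2'$. Set
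$$C=\sum_{j=1}^kj\,b_j\wedge b_j',\qquad e_1=\sum_{j=0}^k\sqrt{|\omega_j|}\,b_j,\qquad e_2=\sum_{j=0}^k\operatorname{sgn}(\omega_j)\sqrt{|\omega_j|}\,b_j .$$
The vectors $e_1,e_2$ are orthonormal. Let $E_j=\operatorname{span}\{e_j,e_j'\}$ for $j=1,2$, and put $E=E_1\oplus E_2$.

Consider $G(t)=\Pi_E(I-tC)^{-1}|_E$. Its only possibly nonzero entries between $E_1$ and $E_2$ are
$$\langle G(t)e_1,e_2\rangle=\langle G(t)e_2,e_1\rangle=\sigma(t).$$
So $G(\pm t_i)$ is block diagonal.

Place the example (17) in $E_1\oplus E_2$, with $(u,v)$ in a bounded rectangle, and let $f$ be its product with $E^\perp$. Denote the bending given by (17) by $T^0$, and its matrix by $K^0$. Put $T=\delta T^0+Cf$ with $\delta>0$. Then $\varphi=\sqrt\delta(\alpha+\beta)$ and $K=\delta K^0+C$, so
$$P(t)=\det(I-tC)\,\det\nolimits_E\big(I-t\delta\,G(t)K^0\big).$$
At $t=\pm t_i$ the last matrix is block triangular, and $P(\pm t_i)$ is a function of $u$ times a function of $v$. For small $\delta$ it has no zeros. By (10), (14) and Theorem A(1), each $f+t_iT$ is in the continuous class.

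Suppose that $M_{\rm reg}$ is not dense. By Theorem C, (H) holds on some open set, for some splitting $E_1'\oplus E_2'$. Since $\alpha'\in E_1'$ and $\beta'\in E_2'$ there, we have $E_j\subset E_j'$. By (H), the matrix
$$\Omega+\delta\,\alpha\wedge\beta=\delta(\Omega_1+\Omega_2)+C$$
preserves $E_1'$, where $\Omega_j\in\mathfrak{so}(E_j)$ are the blocks of example (17). Hence $C$ preserves $E_1'$. This forces $\sigma\equiv0$, a contradiction. ∎
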